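\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Cyl}{Cyl}

\title{Self-similar Menger Compacta are H\"older Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for each $n\geq1$, all approximately self-similar metric spaces homeomorphic to the $n$-dimensional universal Menger compactum are bi-H\"older equivalent. Moreover, every homeomorphism between two such spaces is a uniform limit of bi-H\"older homeomorphisms.

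As a corollary, every Menger curve boundary of a hyperbolic group, and so the boundary of a random group at density less than $1/2$, is bi-H\"older equivalent to the standard Menger sponge. The main step is a polynomial bound on the scale at which such a space maps onto a given complex with highly connected fibres.
\end{abstract}

\tableofcontents

\section{Introduction}

A recognition theorem identifies a space from a short list of its properties. One of the best known concerns the universal Menger compactum $\mu^n\subset[0,1]^{2n+1}$. To build it, cut the cube into $3^{2n+1}$ equal cubes, keep those meeting the $n$-skeleton, and repeat in each of them. Thus $\mu^1$ is the Menger sponge, which was characterised by Anderson~\cite{And}.

\begin{thm}[Bestvina~\cite{Bes}]\label{bestvina}
A compact metric space is homeomorphic to $\mu^n$ if and only if it is $n$-dimensional, $(n-1)$-connected and locally $(n-1)$-connected, and any two maps of the $n$-disc into it can be approximated by maps with disjoint images.
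\end{thm}

This theorem gives no metric control on the homeomorphism. The control we are interested in is the following.

\begin{defn}
A homeomorphism is \emph{bi-H\"older} if it and its inverse are H\"older continuous. Two metric spaces are \emph{H\"older equivalent} if there is such a homeomorphism between them.
\end{defn}

The boundary of a hyperbolic group has a canonical H\"older equivalence class of metrics, and it is natural to ask what this class knows beyond the topology. Following a question of I.~Kapovich, Colvin~\cite{Col} studied one invariant of the class, the infimum of the Hausdorff dimension. He proved that for compact, locally self-similar spaces it equals the topological dimension. We show that, for the boundaries of most groups, \emph{every} H\"older invariant is determined by the topology.

\begin{cor}\label{corgroups}
Let $G$ be a hyperbolic group whose boundary is homeomorphic to $\mu^n$. Then $\partial G$, with any visual metric, is H\"older equivalent to $\mu^n$ with its Euclidean metric. In particular, at any density $0<d<1/2$, the boundary of a random group is H\"older equivalent to the Menger sponge with probability tending to $1$.
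\end{cor}

If a hyperbolic group has one-dimensional boundary and does not split over a finite or two-ended subgroup, then its boundary is a circle, a Sierpi\'nski carpet or a Menger curve~\cite{KK}. Groups with boundary $\mu^2$ or $\mu^3$ can be found in~\cite{DO}. The only property of group boundaries that we use is the following, taken from~\cite{BK}.

\begin{defn}
A compact metric space $(X,d)$ is \emph{approximately self-similar} if there is $\lambda_0$ such that, for each ball $B(x,r)$ with $r\leq\diam X$, the space $(B(x,r),d/r)$ is $\lambda_0$-bi-Lipschitz to an open subset of $X$.
\end{defn}

\begin{thm}\label{main}
Let $n\geq1$, and let $X$ and $Y$ be approximately self-similar metric spaces homeomorphic to $\mu^n$. Then $X$ and $Y$ are H\"older equivalent. Moreover, there is $\alpha=\alpha(X,Y)>0$ such that every homeomorphism $X\to Y$ is a uniform limit of homeomorphisms $F$ for which $F$ and $F^{-1}$ are $\alpha$-H\"older.
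\end{thm}

One cannot replace `bi-H\"older' by `quasi-symmetric', since Menger curve boundaries take infinitely many conformal dimensions~\cite{Bou}. Nor is H\"older control a formal consequence of a topological construction. Freedman and Starbird~\cite{FS} show that no conjugate of Bing's wild involution of $S^3$ is H\"older. The closest positive results that we know, those of Colvin~\cite{Col} and Kovalev~\cite{Kov}, lower dimension by bi-H\"older maps but do not prescribe the image. We have not found Theorem~\ref{main} in the literature even for $n=1$.

The heart of the proof is to cut $X$ into $N$ highly connected slices of thickness $N^{-C}$. The usual construction uses $N$ nested neighbourhoods, each much thinner than the last, and is far too wasteful. We start instead from slices which are highly connected only after abstract `sheets' have been attached to $X$, and move the sheets into $X$ over $O(\log N)$ scales. Separating sheets creates new ones, and their number grows exponentially. We arrange them in trees and prune the trees from the leaves, so that new sheets are either short or copies of heavily pruned subtrees. A suitable weight then halves at every step. This needs a favourable inequality between two constants, which we obtain by applying the argument to itself finitely many times.

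Sections~\ref{seccomplexes} and~\ref{secapprox} set up polyhedral approximations. Section~\ref{secsweep} reduces the problem to slicing, and Section~\ref{secraw} solves it without a good bound. The pruning argument is in Section~\ref{secprune}, and Sections~\ref{secpoly} and~\ref{secfinal} finish the proof.

Several tools are borrowed. Highly connected maps and $Z$-set embeddings are the basis of~\cite{Bes}, and the reduction to absorbing an interval follows Toru\'nczyk's approach to Hilbert cube manifolds~\cite{Tor}. Fibre products of highly connected simplicial maps are used in~\cite{PS}. Lemma~\ref{trading} is a quantitative form of Whitehead's cell trading, see~\cite{Coh}. The final limit uses scales each of which is a power of the last, as in~\cite{Col}.

\begin{q}
What are the optimal exponents in Corollary~\ref{corgroups}, for example for Bourdon's buildings?
\end{q}

\section{Complexes and UV maps}\label{seccomplexes}

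Fix $n\geq1$. Our constructions depend on a scale and on a parameter $\Lambda\geq2$. The constants $C$ and $O(\cdot)$ are independent of both, and \emph{polynomial} means at most $\Lambda^C$.

All complexes are finite. Simplices carry the $\ell^1$ metric in barycentric coordinates. Lipschitz constants are measured simplex by simplex and are at least $1$. Maps from complexes of dimension at most $n$ are taken to land in a skeleton of bounded dimension.

\subsection{Graphs and polyhedra}

Every vertex of a graph is adjacent to itself. We write $v\sim w$ for adjacency and $\st(v)=\{w\mid w\sim v\}$. A graph is identified with its clique complex, and subgraphs are always induced. In a product of graphs, pairs are adjacent if they are adjacent in each coordinate.

A vertex $u$ \emph{dominates} $v$ if $\st(v)\subseteq\st(u)$, and they are \emph{twins} if equality holds. Moving a set of vertices to dominating vertices outside the set is a deformation retraction.

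A map of graphs preserves adjacency. We allow it to take a non-empty set of values at each vertex, provided all values at adjacent vertices are adjacent. The preimage of $S$ then consists of the vertices with some value in $S$. Replacing each vertex by twins, one for each value, makes such a map single-valued.

PL maps will be between polyhedra of bounded dimension in which each simplex meets polynomially many others. Such a map has \emph{polynomial complexity} if it is simplicial for subdivisions whose vertices have barycentric coordinates with polynomial denominators, and each simplex has polynomially many preimages. It is then polynomially Lipschitz. These bounds are local: the total number of simplices is unrestricted.

Compositions, products, fibre products and simplicial mapping cylinders preserve polynomial complexity. Indeed, each simplex is cut by polynomially many hyperplanes, and the new vertices solve linear systems of bounded size. We only perform boundedly many such operations in succession.

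\subsection{UV maps}

\begin{defn}
A complex is \emph{$\Lambda$-connected} if it is non-empty and its $(n-1)$-skeleton contracts in it by a $\Lambda$-Lipschitz homotopy. The terms `$(n-1)$-connected' and `$n$-connected' keep their usual meaning.

A map of graphs is \emph{UV} if the preimage of each clique with at most $n+1$ vertices is $(n-1)$-connected. It has \emph{constant} $\Lambda$ if these preimages are $\Lambda$-connected.

A PL map is \emph{UV} if all point preimages are $(n-1)$-connected. It is \emph{efficient} if it also has polynomial complexity and, once it is made simplicial, the preimages of barycentres are polynomially connected.
\end{defn}

The following is the usual Vietoris lifting argument, with its bounds.

\begin{lem}\label{lifting}
Let $F\colon Z\to A$ be a UV map of graphs with constant $\Lambda$, or an efficient UV map which has been made simplicial.
\begin{enumerate}
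\item Let $(R,R_0)$ be a pair of dimension at most $n$ and $S\subseteq A$ a full subcomplex. If $\beta\colon R\to S$ and $\alpha\colon R_0\to Z$ are $\lambda$-Lipschitz and $F\alpha=\beta|R_0$, then $\alpha$ extends to a $\Lambda^C\lambda$-Lipschitz map $R\to F^{-1}(S)$. The extension lifts a simplicial approximation of $\beta$ up to homotopy within simplices.
\item The preimage of a $\lambda$-connected full subcomplex is $\Lambda^C\lambda$-connected.
\item UV maps of either kind are closed under composition and pull-back in fibre products, and these operations preserve polynomial bounds.
\end{enumerate}
\end{lem}

\begin{proof}
Subdivide $R$ with mesh comparable to $1/\lambda$ and take simplicial approximations. Extend $\alpha$ over each simplex, in order of dimension, inside the preimage of its image. This takes $n+1$ rounds of fillings. In the PL case, preimages of simplices are polynomially connected by the same argument: they are covered by the preimages of dual cells, which retract linearly to the preimages of barycentres. This proves (1), which implies (2) and the claim on compositions. The fibres of a pull-back are, up to twins, fibres of the original map.
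\end{proof}

A \emph{tiling} of a polyhedron by a graph $H$ is a cover by subpolyhedra, indexed by the vertices of $H$, such that tiles have a common point exactly when they form a clique, and then have contractible intersection. For example, $H$ tiles itself by its closed dual cells. By the nerve theorem, each subgraph is homotopy equivalent to the union of its tiles.

\begin{lem}\label{tiling}
Let $F_k\colon E\to E_k$, $k=1,2$, be PL UV maps, where $E_k$ is tiled by $H_k$. There is a graph with UV maps to $H_1$ and $H_2$, in which a vertex maps to $v_1$ and $v_2$ only if some point of $E$ maps into both their tiles. The constants and the sizes of fibres are polynomial if the $F_k$ are efficient and the intersections of tiles have polynomial complexity and connectivity.
\end{lem}

\begin{proof}
Triangulate $E$ so that preimages of tiles are subcomplexes. Take the triples $(\sigma,v_1,v_2)$ such that $F_k(\sigma)$ lies in the tile of $v_k$. Join two triples if one simplex is a face of the other. Up to twins, the preimage of a clique is the barycentric subdivision of the preimage of the union of its tiles. Now apply Lemma~\ref{lifting}.
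\end{proof}

\section{Approximating $X$ by complexes}\label{secapprox}

From now on $X$ is as in Theorem~\ref{main}, with diameter $1$, and $r_i=2^{-i}$. We will give the vertices of a complex \emph{positions} in a metric space $W$. Any other point takes the position of a vertex of its simplex. Write $Q(w,\rho)$ for the full subcomplex of $Q$ on the vertices positioned in $B(w,\rho)$.

\begin{defn}\label{over}
A complex $Q$ is \emph{$\Lambda$-connected over $W$ at scale $\epsilon$} if adjacent vertices have positions within $\epsilon$ and, for all $w\in W$ and $\rho\geq\epsilon$,
\begin{enumerate}
\item $Q(w,\rho)$ is non-empty and has at most $\Lambda(\rho/\epsilon)^a$ simplices, and
\item its $(n-1)$-skeleton contracts in $Q(w,a\rho)$ by a $\Lambda(\rho/\epsilon)^a$-Lipschitz homotopy.
\end{enumerate}
Here $a$ is a constant. Our other constants may depend on $a$ and on $\dim Q$.
\end{defn}

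\begin{lem}\label{fill}
For $m<n$, every map $S^m\to X$ of diameter at most $r$ extends to a disc of diameter $O(r)$. If a family of such maps, with varying $r$, is equicontinuous in the metrics $d/r$, then the extensions can be chosen equicontinuous too.
\end{lem}

\begin{proof}
Let $h\colon B(x,r)\to X$ be an expansion given by self-similarity. The set $h(B(x,r/2))$ is open, and its frontier is at least $1/(2\lambda_0)$ from $h(x)$. Since $X$ is uniformly locally path-connected, this set contains a ball of definite radius about $h(x)$. So we may expand a ball of radius $Cr$ about the given sphere, fill the sphere there, and pull back. For large $r$ use that $X$ is $(n-1)$-connected.

An expanded equicontinuous family has compact closure. Parametrise the closure by a Cantor set $\mathcal C$, cut into small pieces. Since $\mathcal C\times D^{m+1}$ has dimension at most $n$, the same local connectivity extends the map from $\mathcal C\times S^m$ over it. This gives an equicontinuous family of discs.
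\end{proof}

\begin{lem}\label{models}
There are graphs $P_i$ of dimension at most $n$ and maps $\iota_i\colon P_i\to X$, $\nu_i\colon X\to P_i$ with the following properties, where positions are given by $\iota_i$.
\begin{enumerate}
\item The $\iota_i$ are equicontinuous on simplices in the metrics $d/r_i$, the map $\nu_i$ is $O(1/r_i)$-Lipschitz, and $\iota_i\nu_i$ is within $O(r_i)$ of the identity. On the $(n-1)$-skeleton, $\nu_i\iota_i$ is homotopic to the inclusion with tracks of size $O(r_i)$.
\item $P_i$ is $O(1)$-connected over $X$ at scale $O(r_i)$. There are $O(1)$-Lipschitz maps $P_i\to P_{i\pm1}$ moving positions by $O(r_i)$.
\item There is $c_0>0$ such that, for every large constant $c$, there are Lipschitz maps $e_0,e_1\colon P_i\to P_{i+c}$ which move positions by $O(r_i)$ and whose images are $c_0r_i$ apart. Only the Lipschitz constant depends on $c$, and it is independent of $i$.
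\end{enumerate}
\end{lem}

\begin{proof}
The space $X$ is locally self-similar, so it is doubling~\cite{Col} and has capacity dimension $n$~\cite[Corollary 1.2]{BL}. Hence it has covers of multiplicity $n+1$, mesh $r_i$ and Lebesgue number $r_i/C$. Keep one member for each point of a suitable net. The nerve then has bounded degree, and a partition of unity gives $\nu_i$. Send each vertex to a point of its set.

We enlarge the nerve in stages $m=0,\dots,n-1$. Suppose $\iota_i$ is defined on the $m$-skeleton, and the homotopy in (1) on the $(m-1)$-skeleton. For each $m$-cell $\sigma$, the cell, the tracks of its boundary and $\nu_i\iota_i(\sigma)$ form an $m$-sphere. Attach an $(m+1)$-cell along a PL approximation of it. Then extend $\iota_i$ over all $(m+1)$-cells by Lemma~\ref{fill}. By equicontinuity the new cells have bounded complexity. A barycentric subdivision of the result is $P_i$, and (1) holds.

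By (1) and Lemma~\ref{fill}, a sphere in $P_i$ of dimension less than $n$ and size $\rho\geq r_i$ contracts in a set of size $O(\rho)$. For $\rho=O(r_i)$ only finitely many complexes occur, so the Lipschitz bounds are uniform. Working skeleton by skeleton, we get the maps $P_i\to P_{i\pm1}$. We also get $O(1)$-Lipschitz homotopies, on $(n-1)$-skeleta, from $P_i\to P_{i-1}\to P_i$ to the inclusion. For general $\rho$, go up $\log_2(\rho/r_i)$ levels, contract, and come back down. The Lipschitz constants multiply and the displacements sum to $O(\rho)$. This proves (2).

For (3), start with two copies $\iota^0,\iota^1$ of $\iota_i$. Colour the ordered pairs $(\sigma,\sigma')$ of nearby simplices with boundedly many colours, so that pairs of one colour are far apart. For one colour at a time, we perturb so that $\iota^0(\sigma)$ and $\iota^1(\sigma')$ are disjoint. After expansion, the pairs $(\iota^0|\sigma,\iota^1|\sigma')$ lie in a compact family. So, for any $\theta>0$, each is within $\theta$ of one of finitely many pairs with disjoint images. Substitute that pair, and extend over thin neighbourhoods of the simplices by Lemma~\ref{fill}. This moves points by $O(\theta r_i)$ and preserves equicontinuity. Choose $\theta$ small enough to preserve the separations obtained for earlier colours. Finally, let $e_k$ be a PL approximation of $\nu_{i+c}\iota^k$.
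\end{proof}

\begin{defn}
Let $Q$ be a graph positioned in $X$. A \emph{realisation} of $Q$ at \emph{level} $j$ is a graph $Z$ with single-valued UV maps $\pi\colon Z\to P_j$ and $q\colon Z\to Q$ such that $q(\pi^{-1}(\st p))$ is a clique for every vertex $p$. Its \emph{width} is the largest number of vertices in a fibre of $\pi$. Its \emph{error} is the largest distance between the positions of $\pi(z)$ and $q(z)$.
\end{defn}

The next four sections prove the following.

\begin{prop}\label{realise}
If a graph $Q$ is $\Lambda$-connected over $X$ at scale $\epsilon\leq1$, then it has a realisation with error $O(\epsilon)$ and polynomial UV constants, at a level $j$ with $\epsilon\Lambda^{-C}\leq r_j\leq\epsilon\Lambda^{-1}$.
\end{prop}

\section{Sweeping out a complex}\label{secsweep}

\subsection{Separation}

\begin{lem}\label{separate}
Let $\dim K\leq n$, and let $s_0\colon K\to P_i$ have polynomial complexity and send simplices to sets of size $O(r_i)$.
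\begin{enumerate}
\item For any constant $R$ there are $j=i+O(\log\Lambda)$ and a polynomially Lipschitz $s\colon K\to P_j$, within $O(r_i)$ of $s_0$, sending disjoint simplices at least $Rr_j$ apart.
\item There is an embedding $s\colon K\to X$ within $O(r_i)$ of $\iota_is_0$ with the following property. For each $\theta>0$, some map $X\to X$ within $\theta r_i$ of the identity has image at least $\theta'r_i$ from $s(K)$, where $\theta'=\theta'(\theta,\Lambda)>0$. The moduli of continuity of $s^{\pm1}$ in the metric $d/r_i$ depend only on $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The basic step is as follows. Let $s\colon K\to P_k$ be $\lambda$-Lipschitz and let $K_0,K_1$ be disjoint subcomplexes. Use $e_0s$ on $K_0$ and $e_1s$ on $K_1$, and extend over a subdivision of mesh $1/\lambda$ by Lemma~\ref{models}(2). We get a $C\lambda$-Lipschitz map to $P_{k+c}$, within $O(r_k)$ of $s$, which sends $K_0$ and $K_1$ at least $c_0r_k$ apart. If $c$ is large, half of this separation survives all later steps.

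Colour the vertices of $K$ with polynomially many colours, so that distinct vertices whose images are within $Cr_i$ have different colours. A random bipartition of the colours separates two given disjoint sets of at most $n+1$ colours with probability at least $4^{-n-1}$. So some $O(\log\Lambda)$ bipartitions separate all such pairs. Performing one step for each bipartition proves (1).

For (2), do this for each of the successive barycentric subdivisions of $K$. Between them, insert a step with $K_0=K$. The resulting maps to $X$ converge. At the inserted steps, the maps $\iota_{k+c}e_1\nu_k$ push $X$ off the limit.
\end{proof}

\begin{lem}\label{section}
Let $Q$ be $\Lambda$-connected over $X$ at scale $\epsilon=O(1)$, and let $\eta\geq1/\Lambda$. There are a level $j$ with $\epsilon\Lambda^{-C}\leq r_j\leq\epsilon\Lambda^{-1}$, maps $g\colon P_j\to Q$ and $s\colon Q^{(n)}\to P_j$, and a homotopy from $gs$ to the inclusion. All have polynomial complexity and move positions by $O(\epsilon)$, and $g$ sends simplices to sets of diameter at most $\eta$.
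\end{lem}

\begin{proof}
Subdivide $Q$ a bounded number of times, so that the simplices meeting any simplex $\sigma$ all lie in the open star of a vertex $v_\sigma$ of $Q$. Let $K$ be the $n$-skeleton of the subdivision. Map it to $P_i$, with $r_i$ comparable to $\epsilon$, using Lemma~\ref{models}(2). Lemma~\ref{separate}(1), with $R$ large, gives $s\colon K\to P_k$.

If a vertex $p$ of $P_k$ is within $Rr_k/10$ of some $s(\sigma)$, put $g(p)=v_\sigma$. The simplices chosen for adjacent vertices meet, so $g$ is simplicial on the subcomplex which these vertices span. Extend $g$ to $P_k$ using Definition~\ref{over} and $\dim P_k\leq n$. If $p$ is within $Rr_k/20$ of $s(x)$, then $g(p)$ is a vertex of the smallest simplex of $Q$ containing $x$. Hence $gs$ is linearly homotopic to the inclusion, and this remains so if $s$ is moved by $O(r_k)$.

Now take $j=k+C\log\Lambda$. Follow $s$ by the maps $P_k\to\dots\to P_j$, and precede $g$ by a PL approximation of $\nu_k\iota_j$, which sends simplices to sets of diameter $O(r_j/r_k)$.
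\end{proof}

\subsection{Cell trading}

\begin{lem}\label{trading}
Let $P$ be $\Lambda$-connected over $W$ at scale $\epsilon$. Let $Q$ be positioned in $W$, with edges of size $O(\epsilon)$ and polynomially many simplices over each ball of radius $O(\epsilon)$. Suppose $g\colon P\to Q$, $s\colon Q^{(n)}\to P$ and a homotopy from $gs$ to the inclusion have polynomial complexity and move positions by $O(\epsilon)$. Then there are efficient UV maps
\[
f\colon K\to P,\qquad \Gamma\colon K\times[0,1]\to Q,\qquad\text{with }\Gamma(\cdot,0)=gf,
\]
such that $f(k)$ and $\Gamma(k,t)$ always have positions within $O(\epsilon)$.
\end{lem}

\begin{proof}
All maps below have polynomial complexity and move positions by $O(\epsilon)$. In particular, Definition~\ref{over} is only used for radii $O(\epsilon)$.

A \emph{cone layer} enlarges a polyhedron by attaching cones on polynomially connected subpolyhedra. A \emph{$j$-layer} attaches $j$-balls along embedded spheres, and is a cone layer if $j>n$. For a simplicial map $\phi$, let $\Cyl(\phi)$ be the union of the target and the joins $\sigma*\phi(\sigma)$. It deformation retracts linearly to the target, along the fibres of the retraction. It is built from the target by boundedly many cone layers, by adding the simplices $\sigma$ in order of dimension.

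\emph{Step 1. There is a polyhedron $A$, built from $P$ by boundedly many cone layers, with an efficient UV map $A\to Q$ extending $g$.}

Start with $A=\Cyl(g)$, which is built from $P$ by $j$-layers. Each modification will add to $A$ a part which deformation retracts back by an efficient UV map. The hypotheses say that small spheres of dimension less than $n$ contract in $P$, and that small spheres of dimension at most $n$ in $Q$ come from $P$. So, at every stage, a small disc in $(A,P)$ of dimension at most $n$ deforms into $P$ relative to its boundary.

Let $A_0$ be the part of $A$ built before the first layer which is not a cone layer, say a $j$-layer with $j\leq n$. Complexes of dimension at most $n$ can be pushed out of cone layers. So the same deformation property holds for $(A,A_0)$. Thus, for each ball $D$ of the $j$-layer, there are a $(j+1)$-ball $E$ with $\partial E=D\cup D'$ and a map $H\colon E\to A$ which is the identity on $D$ and sends $D'$ into $A_0$. After adding $\Cyl(H|D')$ to $A_0$, we may assume that $H$ embeds $\partial E$.

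Attach $E$ along $\partial E$. Then $A_0\cup E$, which contains $D$, is $A_0$ with a cone on $D'$ attached. Next let $\phi\colon\partial(E\times[0,1])\to A\cup E$ be the identity to $E$ on $E\times\{1\}$, and $(x,t)\mapsto H(x)$ elsewhere. Attach $\Cyl(\phi)$, and then the ball $E\times[0,1]$ along its top.

The map $H$ defines a retraction of the result to $A$. Its fibre over $a$ is a thickening, by a mapping cylinder, of
\[
(F\times[0,1])\big/\big(F\times\{0\}\cup(F\cap\partial E)\times[0,1]\big),\qquad F=H^{-1}(a).
\]
This contracts by sliding down, so the retraction is an efficient UV map. We have exchanged a $j$-layer for cone layers and a $(j+2)$-layer, placed last. After boundedly many exchanges only cone layers remain.

\emph{Step 2. The conclusion holds for the inclusion $P\subseteq A$ in place of $g$.}

First let $A\subseteq A'$ be a single cone layer, on subpolyhedra $S$. Let $K'$ be $A$ with the cylinders $S\times[0,1]$ attached, and let $f'\colon K'\to A$ be the projection. The simplicial map $K'\to A'$ which crushes each $S\times\{1\}$ has fibre $S$ over a cone point, and its other fibres are cones. The map $K'\times[0,1]\to K'$ given by $((x,t),u)\mapsto(x,\min(t,u))$, and stationary on $A$, has fibres which are trees. Their composite $\Gamma'$ is therefore an efficient UV map.

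Now suppose $(K,f,\Gamma)$ works for $P\subseteq A$. Let $K''=(K\times[0,1])\times_AK'$, with its UV map to $P$. Define $\Gamma''\colon K''\times[0,2]\to A'$ by
\[
\Gamma''(k,t,k',u)=
\begin{cases}\Gamma(k,\min(t,u))&u\leq1,\\ \Gamma'(k',u-1)&u\geq1.\end{cases}
\]
By Lemma~\ref{lifting}, the restrictions to $u\leq1$ and to $u=1$ are efficient UV maps onto $A$, and the restriction to $u\geq1$ is one onto $A'$. So each fibre of $\Gamma''$ is either one polynomially connected set, or a union of two with polynomially connected intersection. Hence $\Gamma''$ is an efficient UV map. Induction completes Step 2, and composing with $A\to Q$ proves the lemma.
\end{proof}

\section{Realisations of bounded complexity}\label{secraw}

Put $M=24(n+1)$. A \emph{thickening} of $P_i$ is a graph $T\supseteq P_i$ in which each new vertex is assigned to a vertex of $P_i$ dominating it, with at most $3M$ assigned to each. For an integer $L\geq10$, put
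\[
\tau=\frac1{2L+2},\qquad\delta=\frac{\tau}{100}.
\]
Define a graph $B_L(T)$ as follows. Its vertices are the pairs $(x,\xi)$, with all coordinates in $\delta\mathbb Z$, such that
\[
x\in[0,6]^T,\quad \operatorname{supp}x\text{ is a clique},\quad\max_tx_t\geq5,\quad\xi\in[-1,2].
\]
Two vertices are adjacent if their coordinates differ by at most $\delta$ and the union of their supports is a clique. A vertex takes the position of an element of its support.

Take the cubes of side $\delta$ centred at the vertices, and intersect them with the set of points of $[0,6]^T\times[-1,2]$ whose support in $T$ is a clique. This is a tiling by $B_L(T)$. The tiled space is homotopy equivalent to $T$, by $x\mapsto x/\sum x_t$, and hence to $P_i$. So $B_L(T)$ has dimension bounded independently of $L$, and is $L^C$-connected over $X$ at scale $O(r_i)$.

\begin{defn}
The pair $(L,\kappa)$, with $\kappa\geq2$, is \emph{admissible} if there is a constant $C_L$ such that, for all $i$ and $T$, the graph $B_L(T)$ has a realisation of width at most $\kappa$ and error at most $C_Lr_i$, at a level $j$ with $i<j\leq i+C_L$.
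\end{defn}

We write $C_L$ for any constant which may depend on an admissible pair.

\begin{lem}\label{raw}
For every $L$ there is a $\kappa$ such that $(L,\kappa)$ is admissible.
\end{lem}

\begin{proof}
Let $Q=B_L(T)$ and rescale $X$ by $1/r_i$. All choices will be uniform in $i$ and $T$. Fix a small $\eta>0$. Constants in $O(\eta)$ may depend on $L$, but not on $\eta$. Take $g\colon P_j\to Q$ from Lemma~\ref{section} and $(K,f,\Gamma)$ from Lemma~\ref{trading}. Subdivide $K$ so that $f$ sends simplices into simplices and each $\Gamma(\sigma\times\{t\})$ has diameter at most $\eta$. Let $K'$ be the $n$-skeleton.

Lemma~\ref{separate}(2), applied to $f|K'$, gives an embedding $s\colon K'\to X$. Let $E$ be $X$ with $K'\times[0,1]$ attached by $s$ along $K'\times\{0\}$. It is uniformly locally $(n-1)$-connected. Define $\gamma\colon E\to Q$ by $g\nu_j$ on $X$ and by $\Gamma$ elsewhere. Its jumps have size $O(\eta)$.

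\emph{Claim 1. Let $\rho\geq C\eta$ be small. The preimage under $\gamma$ of a $\rho$-ball is non-empty, and any map of an $(n-1)$-complex into it contracts in the preimage of the concentric $O(\rho)$-ball.}

Apply $\nu_j$ to the part of the map which lies in $X$, and lift it through $f$, relative to the rest. By Lemma~\ref{fill}, this deforms the map into $K'\times[0,1]$, changing its $\gamma$-image by $O(\eta)$. Small balls of $Q$ contract in comparable balls. Lift such a contraction through $\Gamma$ and push it into $K'\times[0,1]$. This proves the claim.

Next let $d(x)=d(x,s(K'))$, and let $s(k(x))$ be a nearest point to $x$. Take $N$ large and $\delta_0$ small. Choose $\delta_0>\delta_1>\dots>\delta_N>0$, with each $\delta_{m+1}<\delta_m/10$ so small that
\begin{itemize}
\item maps of $(n-1)$-complexes into $\{d\leq\delta_{m+1}\}$ are $\delta_m$-homotopic into $s(K')$;
\item some map $X\to\{d>\delta_{m+1}\}$ moves points by much less than $\delta_m$.
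\end{itemize}
Let $\chi\colon[0,\delta_0]\to[0,1]$ be continuous and non-increasing, with $\chi(\delta_m)=m/N$. Define $\psi\colon X\to E$ by $\psi(x)=(k(x),\chi(d(x)))$ if $d(x)<\delta_0$, and $\psi(x)=x$ otherwise.

\emph{Claim 2. Up to a tolerance which tends to $0$ with $1/N$ and $\delta_0$, the map $\psi$ is continuous and surjective, and a sphere of dimension less than $n$ with small $\psi$-image bounds a disc with small $\psi$-image.}

Continuity follows from that of $s^{-1}$. For surjectivity, follow a short path from $s(k)$ to a point pushed off $s(K')$. Now suppose the sphere lies in $\{\delta_{m'}\leq d\leq\delta_m\}$. Deform it into $s(K')$ and contract it there. Then push the disc off $s(K')$, relative to its boundary, by the second condition and Lemma~\ref{fill}. The disc lies in $\{\delta_{m'+1}\leq d\leq\delta_{m-2}\}$, so the range of $\chi\circ d$ has grown by at most $3/N$. If $\chi\circ d$ is near $1$ on the sphere, omit the push. If it is near $0$, the sphere is small in $X$, and we contract it in $X$ before pushing. This proves the claim.

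By Claim 2, maps of $n$-dimensional pairs to $E$ lift approximately through $\psi$, skeleton by skeleton. So Claim 1 also holds for $\gamma\psi\colon X\to Q$. Take $j'-j$ large, and position $P_{j'}$ in $Q$ by $\gamma\psi\iota_{j'}$. By Lemma~\ref{models}(1), it is connected over $Q$ at scale $O(\eta)$, for radii up to a constant independent of $\eta$. The Lipschitz bounds are uniform, as only finitely many pieces of complexes occur.

Subdivide $Q$ with mesh $\eta$. Approximate the position map by a PL map, and construct an approximate section of it on the $n$-skeleton. Lemma~\ref{trading}, now with $W=Q$, gives a polyhedron with UV maps to $P_{j'}$ and $Q$, in which the preimage of the star of a vertex has image of diameter $O(\eta)$. For small $\eta$, Lemma~\ref{tiling} turns this into a realisation.
\end{proof}

\section{Pruning}\label{secprune}

Throughout this section $(L,\kappa)$ is admissible and $\Theta=4(\kappa+1)M$.

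\subsection{Forests and their weights}

Intervals are non-empty intervals of integers, and $|I|=\max I-\min I$.

\begin{defn}
A \emph{forest} on a graph $T$ is a graph $G\supseteq T$ with the following data.
\begin{enumerate}
\item Each vertex $v\notin T$ has a \emph{parent} $v^\uparrow$ which dominates it. Taking parents leads, after $d(v)$ steps, to a \emph{root} $t(v)\in T$, whose position $v$ shares. For a root, $t(v)=v$.
\item Each vertex has an interval $I_v$, with $I_v\supseteq I_{v^\uparrow}$. The intervals of adjacent roots meet. The \emph{length} $\ell(v)$ is $|I_v|$ for a root, and $|I_v|-|I_{v^\uparrow}|$ otherwise. A non-root of length $0$ is \emph{idle}, and has no children.
\item Each vertex which is not idle has a \emph{rank} $k(v)\in\mathbb Z_{\geq0}$ with $\ell(v)\leq2^{k(v)}$. If $v^\uparrow$ is not a root then $k(v)<k(v^\uparrow)$.
\end{enumerate}
The \emph{total graph} is $\widehat G=\{(v,y)\in G\times\mathbb Z\mid y\in I_v\}$, where consecutive integers are adjacent.
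\end{defn}

The graph $G$ usually has many cycles; only the parent relation forms trees. Call a vertex \emph{large} if its rank exceeds $10$, and \emph{small} if its rank is at most $10$. The \emph{height} $h(v)$ of a large non-root is the number of vertices in a longest chain of its large proper descendants. Define weights by
\[
\omega(v)=\begin{cases}
\Theta^{k(v)}&\text{if $v$ is a large root},\\
\Theta^{k(v)}\,2^{h(v)}\,M^{d(v)}&\text{if $v$ is any other large vertex},\\
0&\text{otherwise}.
\end{cases}
\]
Let $\Phi(G)$ be the largest total weight of a tree. The \emph{size} of $G$ is the largest number of vertices in a tree.

\begin{prop}\label{prune}
Let $G$ be a forest on $P_i$. Suppose that either $\kappa\leq2^L$, or all ranks in $G$ are at most $L$. Then there is a forest $G'$ on some $P_j$, with $i<j\leq i+C_L$, such that
\begin{enumerate}
\item there is a UV map $\widehat{G'}\to\widehat G$ with constant $C_L$, moving positions by at most $C_Lr_i$;
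\item $\Phi(G')\leq\Phi(G)/2$;
\item the size grows by a factor at most $C\kappa$, and no large vertex of $G'$ has rank exceeding the maximal rank in $G$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section. Write $\Phi=\Phi(G)$.

\subsection{Regrouping}

Call a child $u$ of a root \emph{heavy} if it and its descendants weigh more than $\Phi/M$. Each root has fewer than $M$ heavy children. Declare them to be roots, with rank $1+\max(k(u),k(u^\uparrow))$. This divides the weights of their descendants by $M$. Split the other children of each root $p$ into at most $M+1$ groups, each weighing at most $2\Phi/M$ together with its descendants. Give each group its own twin of $p$ as root.

We obtain a forest on a thickening $T$ of $P_i$, whose total graph differs from $\widehat G$ only by twins. We still call it $G$. Each of its roots $t$ satisfies
\begin{equation}\label{regroup}
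\sum_{v\neq t,\ t(v)=t}\omega(v)\leq\frac{2\Phi}M,\qquad\omega(t)\leq\Theta\Phi.
\end{equation}

\subsection{Spreading the forest over $B=B_L(T)$}

We first shorten the intervals of the roots. For $(x,\xi)\in B$ and $s\in[3,4]$, the set $\bigcup_{x_t\geq s}I_t$ is an interval. Average its endpoints over $s$ and round them down, to get an interval $I(x)=[b(x),c(x)]$. It increases with $x$, does not depend on the coordinates below $3$, and satisfies
\begin{equation}\label{sandwich}
\bigcup_{x_t\geq4}I_t\subseteq I(x)\subseteq\bigcup_{x_t\geq3}I_t.
\end{equation}
Let $\bar\xi$ be the point of $[0,1]$ nearest to $\xi$, and put
\begin{gather*}
a(x)=\max\big(2^{12},\max_{x_t>0}2^{k(t)}\big),\qquad
\varphi(x,\xi)=\big\lfloor(1-\bar\xi)b(x)+\bar\xi c(x)\big\rfloor,\\
I_*(x,\xi)=\{y\in I(x)\mid |y-\varphi(x,\xi)|\leq a(x)/8\}.
\end{gather*}

Suppose $(x,\xi)$ and $(x',\xi')$ are $m\leq2$ edges apart, and let $a'=\min(a(x),a(x'))$. Every $I_t$ used in defining $I(x)$ or $I(x')$ has length at most $a'$. So $b$ and $c$ change by at most $2m\delta a'+1$, and $c-b\leq2a'$. Also, some coordinate is at least $4$ in both $x$ and $x'$. Hence
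\begin{equation}\label{slow}
|\varphi(x,\xi)-\varphi(x',\xi')|\leq ma'/32,\qquad I(x)\cap I(x')\neq\emptyset.
\end{equation}
Pairwise intersecting intervals have a common point. Applying this to $I(x)$, $I(x')$ and the interval between the two values of $\varphi$, we get
\begin{equation}\label{meet}
I_*(x,\xi)\cap I_*(x',\xi')\neq\emptyset.
\end{equation}

Now let $w$ be a non-root. Write $x_{(n+2)}$ for the $(n+2)$-th largest coordinate of $x$, or $0$ if there is none, and put
\[
\rho_w(x)=\min\big(x_{t(w)}-5,\ 1-x_{(n+2)},\ \min_{t\in T,\,t\not\sim w}(1-x_t)\big).
\]
Say $w$ is \emph{alive} at $x$ if $\rho_w(x)\geq0$. By domination, $\rho_v\geq\rho_w$ for each non-root ancestor $v$ of $w$.

Call a large non-root \emph{tall} if its height is at least $L$, and \emph{low} otherwise. Define non-decreasing cut-offs $u_w\colon\mathbb R\to[0,1]$ as follows.
\begin{itemize}
\item If $w$ is tall, $u_w$ is the indicator function of $[\tau,\infty)$.
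\item If $w$ is low, of height $h$, then $u_w$ rises linearly from $0$ to $1$ on the interval $[2(L-h)\tau,\,2(L-h)\tau+\tau]$.
\item If $w$ is small, $u_w$ is the indicator function of $[1,\infty)$.
\item If $w$ is idle, $u_w=0$.
\end{itemize}
The transition of a non-idle child comes at least $\tau$ after that of its parent, unless both are tall or both are small.

Let $\ell^-(v)$ and $\ell^+(v)$ be the amounts by which $I_v$ extends $I_{v^\uparrow}$ downwards and upwards. Summing over $w$ and its non-root ancestors, put
\begin{align*}
\beta^-_w(x,\xi)&=\min I_{t(w)}-\sum_v\big\lfloor u_v(\min(\rho_v(x),-\xi))\,\ell^-(v)\big\rfloor,\\
\beta^+_w(x,\xi)&=\max I_{t(w)}+\sum_v\big\lfloor u_v(\min(\rho_v(x),\xi-1))\,\ell^+(v)\big\rfloor.
\end{align*}
Let $J_w(x,\xi)$ be $I_*(x,\xi)$, extended down to $\beta_w^-$ if $\xi<0$, and up to $\beta_w^+$ if $\xi>1$. An interval which already reaches that far is left unchanged. For $(w,y)\in\widehat G$, define
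\[
U_{w,y}=\begin{cases}
\{(x,\xi)\in B\mid x_w\geq2,\ y\in I_*(x,\xi)\}&\text{if $w$ is a root},\\
\{(x,\xi)\in B\mid\rho_w(x)\geq0,\ y\in J_w(x,\xi)\}&\text{otherwise}.
\end{cases}
\]

\begin{lem}\label{regions}
If $e$ is a clique of $\widehat G$ with at most $n+1$ vertices, then the subgraph $U_e=\bigcup_{(w,y)\in e}U_{w,y}$ is $(n-1)$-connected.
\end{lem}

\begin{proof}
Let $U'$ be the image of $U_e$ on forgetting $\xi$. We first show that $U_e\to U'$ is UV. For fixed $x,w,y$, the set of $\xi$ with $(x,\xi)\in U_{w,y}$ is an interval in $\delta\mathbb Z$. If it is non-empty, it contains $-1$ when $y<b(x)$, and $2$ when $y>c(x)$. It is enough to show that two such non-empty sets meet when $x\sim x'$ and $|y-y'|\leq1$.

If $y\in I(x)$ and $y'\in I(x')$, choose $\xi$ with $|\varphi(x,\xi)-y|\leq a'/32$. By~\eqref{slow}, it lies in both sets. If $y<b(x)$, then $y'\leq b(x)$. So either $y'<b(x')$, or $y'\in I(x')$ is within $a'/32$ of $b(x')$. In both cases $-1$ lies in both sets. The remaining cases are symmetric.

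We now contract the union of the tiles of $U'$. Let $S$ be the set of roots $t(w)$ for $(w,y)\in e$. By domination, $S$ is a clique whose vertices are adjacent to every such $w$. Take a monotone self-map of $[0,6]$ which is $0$ on $[0,1+\delta]$ and $6$ on $[2-\delta,6]$. Apply the linear homotopy from the identity to this map in each coordinate. Coordinates at most $1$ decrease, and those at least $2$ increase. So $I(x)$ can only grow, as can $\rho_w$ for each $w$ which is alive, and we stay in the union of the tiles.

After this homotopy, each point has a $(w,y)\in e$ such that $x_{t(w)}=6$ and, if $w$ is not a root, $\rho_w(x)=1$. Any $x$ with this property lies over $U_{w,y}$: by~\eqref{sandwich} we have $I_{t(w)}\subseteq I(x)$, and for a non-root the numbers $\beta_w^-(x,-1)$ and $\beta_w^+(x,2)$ are the endpoints of $I_w$. Now lower the coordinates outside $S$ to $0$, and then raise those in $S$ to $6$. As $|S|\leq n+1$, the property is preserved. So $U'$ is contractible, and Lemma~\ref{lifting} finishes the proof.
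\end{proof}

\subsection{The new forest}

Take a realisation $\pi\colon Z\to P_j$, $q\colon Z\to B$ given by admissibility. Let $Z^+=Z\sqcup P_j$, where $z\sim p$ if $\pi(z)\sim p$. Then $\pi(z)$ dominates $z$. Put
\[
D(z)=\{q(z)\},\qquad D(p)=q(\pi^{-1}(\st p)),\qquad I_*(\zeta)=\bigcap_{(x,\xi)\in D(\zeta)}I_*(x,\xi).
\]
Each $D(p)$ is a clique, and $D(p)$ meets $D(p')$ if $p\sim p'$. By~\eqref{meet}, the intervals $I_*(p)$ are non-empty, and they meet for adjacent $p$.

Fix $p\in P_j$. Let $z$ range over $\pi^{-1}(p)$, and $\zeta$ over $\{p\}\cup\pi^{-1}(p)$. The tree of $G'$ at $p$ has the following vertices.
\begin{itemize}
\item A vertex $(*,\zeta)$ with interval $I_*(\zeta)$. Its rank is $\log_2a(x)-2$, for any $(x,\xi)\in D(\zeta)$. The root is $(*,p)$, and it is the parent of each $(*,z)$.
\item For each non-root $w$ alive throughout $D(\zeta)$, an idle child $(w,\zeta)^\circ$ of $(*,\zeta)$.
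\item For each such $w$, a vertex $(w,\zeta)$. Its interval is $I_*(p)$, extended down to $\max_{D(\zeta)}\beta_w^-$ if $\xi<0$ throughout $D(p)$, and up to $\min_{D(\zeta)}\beta_w^+$ if $\xi>1$ throughout $D(p)$.
\end{itemize}
Vertices of $G'$ are adjacent if both their coordinates are, where $*$ is adjacent to everything.

It remains to give the vertices $(w,\zeta)$ parents and ranks. If neither condition on $\xi$ holds, then all cut-offs vanish on $D(p)$, and these vertices are idle children of the root. By symmetry, suppose that $\xi<0$ on $D(p)$. Call $w$ \emph{on} if $u_w(\min(\rho_w,-\xi))$ equals $1$ throughout $D(p)$, \emph{off} if it vanishes throughout, and \emph{moving} otherwise. The argument of the cut-off varies by at most $\delta$ on $D(p)$. So the spacing of the transitions gives:
\begin{equation}\label{order}
\parbox{0.82\textwidth}{If $w$ is not off, it is alive throughout $D(p)$. If its parent is not a root, then the parent is on, unless both are moving and tall, or both are moving and small.}
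\end{equation}

Give $(w,\zeta)$ the rank $k(w)$ and the parent $(w^\uparrow,\zeta)$, read as $(*,p)$ if $w^\uparrow$ is a root. Its length is then at most $\ell(w)$, and is $0$ if $w$ is off. We make two exceptions.
\begin{itemize}
\item If $w$ is on, then $\beta_w^-$ is constant on $D(p)$. Make $(w,z)$ an idle child of $(w,p)$.
\item If $w$ is low and moving, then by~\eqref{order} $\beta_w^-$ varies on $D(p)$ by at most $\ell(w)/100+1\leq2^{k(w)-1}$. Make $(w,z)$ a child of $(w,p)$, of rank $k(w)-1$.
\end{itemize}
Finally, replace any idle parent by its nearest non-idle ancestor. Parents dominate their children, intervals are nested, and ranks decrease as required. So $G'$ is a forest on $P_j$.

\subsection{The UV map}

Let $(v,y)\in\widehat{G'}$, where $v$ has second coordinate $\zeta$. Give it the following values in $\widehat G$:
\begin{itemize}
\item $(w,y)$, if $v$ has first coordinate $w\neq*$ and $y\in I_w$;
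\item $(t,y)$, for each root $t$ with $y\in I_t\cap I_*(\zeta)$ and $x_t\geq2$ throughout $D(\zeta)$.
\end{itemize}
By~\eqref{sandwich}, there is a value of the second kind if $y\in I_*(\zeta)$, and one of the first kind otherwise. Values at adjacent vertices are adjacent. Indeed, supports are cliques, and $x_t\leq1$ wherever a vertex not adjacent to $t$ is alive. So this is a map of graphs, and it moves positions by at most $C_Lr_i$.

Consider the preimage of a clique $e$ with at most $n+1$ vertices. If $(v,y)$ belongs to it through a value of the second kind, then so does $((*,\zeta),y)$, which dominates $(v,y)$. Retract all such vertices. Among those remaining, adjacency depends only on $\zeta$. So, up to twins, they form a subgraph $V$ of $Z^+$.

The intervals of $(w,z)$ and $(w,z)^\circ$ have union $J_w(q(z))$. Hence $V\cap Z=q^{-1}(U_e)$, which is $(n-1)$-connected by Lemmas~\ref{regions} and~\ref{lifting}. The intervals of $(w,p)$ and $(w,p)^\circ$ lie in $J_w(x,\xi)$ for every $(x,\xi)\in D(p)$. Hence $D(p)\subseteq U_e$ for every $p\in V\cap P_j$.

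Therefore, for a clique $\sigma$ in $V\cap P_j$, the common neighbours of $\sigma$ in $V\cap Z$ form the whole of
\[
F_\sigma=\pi^{-1}\Big(\bigcap_{p\in\sigma}\st p\Big).
\]
This is the preimage of a cone, so it is $(n-1)$-connected. We obtain $V$ from $V\cap Z$ by attaching the cones $\sigma*F_\sigma$ along the $(n-1)$-connected sets $\partial\sigma*F_\sigma$. So $V$ is $(n-1)$-connected. As $V$ has at most $C_L$ vertices, it is $C_L$-connected. This proves Proposition~\ref{prune}(1).

\subsection{The weight}

Fix $p$ again. Suppose $w$ is alive somewhere on $D(p)$. Then $x_{t(w)}>4$ throughout $D(p)$, and at most $n+1$ coordinates exceed $2$ there. So the vertices $w$ which occur at $p$ come from at most $n+1$ trees. Together with our choice of ranks, this proves (3).

A small or idle $w$ gives rise to no large vertices. The contributions of a large $w$ are as follows.
\begin{itemize}
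\item The vertex $(w,p)$ has depth at most $d(w)$ and height at most $h(w)+1$. It weighs at most $2\omega(w)$.
\item If $w$ is low and moving, its children are off. So each $(w,z)$ has height $0$, depth at most $d(w)+1$ and rank $k(w)-1$. Together they weigh at most $\kappa M\omega(w)/\Theta\leq\omega(w)$.
\item If $w$ is tall and moving, its descendants which are not tall are off. So each $(w,z)$ has height at most $h(w)-L$ and depth at most $d(w)$. Together they weigh at most $\kappa2^{-L}\omega(w)$. This is at most $\omega(w)$ if $\kappa\leq2^L$. If instead all ranks were at most $L$, there are no tall vertices.
\end{itemize}
In all other cases $(w,z)$ is idle. By~\eqref{regroup}, these contributions total at most $6(n+1)\Phi/M=\Phi/4$.

There are at most $\kappa+1$ vertices $(*,\zeta)$. Each is either small, or has rank $k(t)-2$ for a large root $t$, and the $(*,z)$ have only idle children. By~\eqref{regroup}, they weigh at most $(\kappa+1)M\Phi/\Theta=\Phi/4$. This proves (2), and completes the proof of Proposition~\ref{prune}.\qed

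\section{Realisations of polynomial complexity}\label{secpoly}

\begin{lem}\label{iterate}
Let $(L,\kappa)$ be admissible, and let the graph $Q$ be $\Lambda$-connected over $X$ at scale $\epsilon=O(1)$. Suppose that $\kappa\leq2^L$ or $\Lambda^C\leq2^L$. Then $Q$ has a realisation with
\[
\log(\mathrm{width})\leq C(\log\kappa)^2\log\Lambda,
\]
where $C$ is independent of $(L,\kappa)$. The error is at most $C_L\epsilon$, the UV constants are at most $\Lambda^{C_L}$, and the level $j$ satisfies $\epsilon\Lambda^{-C_L}\leq r_j\leq\epsilon\Lambda^{-1}$.
\end{lem}

\begin{proof}
Fix a small constant $\eta$, and increase $\Lambda$ to $1/\eta$ if necessary. Take $g\colon P_i\to Q$ and $(K,f,\Gamma)$ from Lemmas~\ref{section} and~\ref{trading}. Triangulate $K$ as a graph, so that $f$ sends simplices affinely into simplices. Reparametrise $\Gamma$ by $[0,N+1]$. With a polynomial subdivision and a polynomial $N$, each $\Gamma(\sigma\times[y,y+1])$ has diameter at most $\eta$.

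Let $G_0=P_i\sqcup K$, where $k\in K$ is adjacent to $p\in P_i$ if $p$ is adjacent to all vertices of the smallest simplex containing $f(k)$. Any vertex of that simplex dominates $k$; choose one as its parent. Give the roots the interval $\{0\}$ and rank $0$. Give the other vertices the interval $[0,N]$ and rank $\lceil\log_2N\rceil$.

We first relate $\widehat{G_0}$ to $Q$. Extending $f$ affinely gives a retraction $G_0\to P_i$ with star-shaped fibres. Let
\[
E=\big((G_0\times_{P_i}K)\times[0,1]\big)\cup\big(K\times[1,N+1]\big),
\]
glued along the diagonal copy of $K$. Its projections to
\[
(G_0\times[0,1])\cup(K\times[1,N+1])\qquad\text{and}\qquad K\times[0,N+1]
\]
are efficient UV maps. The first space is tiled by $\widehat{G_0}$: the tile of $(v,y)$ is its intersection with the product of the dual cell of $v$ and $[y,y+1]$. The second space maps to $Q$ by $\Gamma$. Lemma~\ref{tiling} gives a graph $Z_0$ with UV maps to $\widehat{G_0}$ and $Q$, with polynomial constants and fibres. The part of $E$ over a set of bounded diameter in $\widehat{G_0}$ has image of diameter $O(\eta)$ in $Q$; near $y=0$ this uses $\Gamma(\cdot,0)=gf$. So, for small $\eta$, the part of $Z_0$ over a set of diameter at most $2^{15}$ maps into a clique.

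Now apply Proposition~\ref{prune} repeatedly. Its hypothesis holds for $G_0$ and is preserved at each step. Since $\Phi(G_0)\leq\Lambda^C\Theta^{1+\log_2N}$, after $m\leq C\log\kappa\log\Lambda$ steps we reach a forest $G_m$ on some $P_j$ with $\Phi(G_m)<1$. It has no large vertices, so all its intervals have length at most $2^{12}$. Its size is at most $(C\kappa)^m\Lambda^C$. The bound in Lemma~\ref{lifting}(2) is linear in $\lambda$, so the composite $\widehat{G_m}\to\widehat{G_0}$ is UV with constant $C_L^m$. Its displacements sum to at most $C_Lr_i$.

The projection $\widehat{G_m}\to P_j$ is UV with a bounded constant. Indeed, the intervals over a clique have a common point; slide to it, and then retract to the roots. The same moves show that the preimage of the star of a vertex has diameter at most $2^{15}$. After making the maps single-valued, $Z=\widehat{G_m}\times_{\widehat{G_0}}Z_0$ is therefore the required realisation.
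\end{proof}

\begin{proof}[Proof of Proposition~\ref{realise}]
By Lemma~\ref{iterate}, it is enough to find one admissible pair with $\kappa\leq2^L$. Suppose $(L,\kappa)$ is admissible. The graphs $B_{L'}(T)$ are $(L')^C$-connected over $X$, so we may apply the second alternative of Lemma~\ref{iterate} to them. This gives an admissible pair $(L',\kappa')$ with
\[
L'=\lfloor2^{L/C}\rfloor,\qquad\log_2\kappa'\leq CL(\log_2\kappa)^2.
\]
Start with $L_0$ large and $\kappa_0$ from Lemma~\ref{raw}, and iterate. Then $L_m\to\infty$, and $\log L_{m+1}$ is comparable to $L_m$. The numbers $\lambda_m=\log_2\log_2\kappa_m$ satisfy
\[
\lambda_{m+1}\leq2\lambda_m+\log_2(CL_m).
\]
Hence $\lambda_m/\log_2L_m\to0$. Once this ratio is at most $1$, we have $\kappa_m\leq2^{L_m}$.
\end{proof}

\section{The bi-H\"older homeomorphism}\label{secfinal}

\subsection{Proof of Theorem~\ref{main}}

Rescale $X$ and $Y$ to have diameter $1$. Put $X_m=X$ for even $m$, and $X_m=Y$ for odd $m$. We construct graphs $Q_m$, each of which is an approximation of $X_m$ from Lemma~\ref{models}, at a scale $s_m$. It will have a second position map, to $X_{m+1}$, for which it is $\Lambda_m$-connected at scale $\epsilon_m$, where $\Lambda_m^{-1}\leq s_m\leq\epsilon_m$.

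Let $h\colon X\to Y$ be a homeomorphism and let $\epsilon_0$ be small. Take $Q_0=P_i$, with $i$ large, positioned by $h\iota_i$. By Lemma~\ref{models}(1), and Lemma~\ref{fill} for $Y$, it is $\Lambda_0$-connected over $Y$ at scale $\epsilon_0$ for all large $\Lambda_0$. The constant $a$ depends only on $Y$.

Given $Q_m$, apply Proposition~\ref{realise} in $X_{m+1}$. We obtain a realisation $\pi\colon Z\to Q_{m+1}$, $q\colon Z\to Q_m$. For each vertex $p$ of $Q_{m+1}$, choose $z\in\pi^{-1}(p)$, and position $p$ in $X_m$ at $\iota(q(z))$. Adjacent vertices get positions within $O(s_m)$.

Consider the part of $Q_{m+1}$ over a ball of radius $\rho\geq Cs_m$ in $X_m$. Lift its $(n-1)$-skeleton through $\pi$. Contract the image in $Q_m$ by Lemma~\ref{models}(2), lift the contraction through $q$, and project by $\pi$. By Lemma~\ref{lifting}, this shows that $Q_{m+1}$ is $\Lambda_{m+1}$-connected over $X_m$ at scale $\epsilon_{m+1}$, where
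\begin{equation}\label{scales}
\Lambda_{m+1}=\Lambda_m^C,\qquad\epsilon_{m+1}=Cs_m,\qquad\epsilon_m\Lambda_m^{-C}\leq s_{m+1}\leq\epsilon_m\Lambda_m^{-1}.
\end{equation}
The new constant $a$ is twice that of the approximations of $X_m$, whatever the old one was, and $\dim Q_{m+1}\leq n$. So one constant $C$ serves for all $m$. It follows from~\eqref{scales} that $\log(1/\epsilon_m)$ is comparable to $C^m\log\Lambda_0$ for $m\geq2$. In particular, for some $\theta=\theta(X,Y)$,
\[
\epsilon_{m+2}\leq\epsilon_m/2\quad(m\geq0),\qquad\epsilon_{m+3}\geq\epsilon_m^\theta\quad(m\geq2).
\]

Define $g_m\colon X_m\to X_{m+1}$ by sending a point to the second position of a nearest vertex of $Q_m$. Vertices of $Q_m$ which are $O(s_m)$ apart are joined by boundedly many edges. Together with the bound on the error of the realisation, this gives
\begin{gather}
d(x,x')=O(\epsilon_{m+1})\implies d(g_m(x),g_m(x'))=O(\epsilon_m),\label{osc}\\
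d(g_mg_{m+1},\mathrm{id})=O(\epsilon_m).\label{inv}
\end{gather}
Hence $g_mg_{m+1}g_{m+2}$ is within $O(\epsilon_m)$ of both $g_m$ and $g_{m+2}$. So the maps $g_m$ converge uniformly, to some $F\colon X\to Y$ for even $m$ and to some $F'\colon Y\to X$ for odd $m$, with error $O(\epsilon_m)$.

Let $x\neq x'$ be close points of $X$, and choose an even $m\geq2$ with $\epsilon_{m+3}<d(x,x')\leq\epsilon_{m+1}$. By~\eqref{osc},
\[
d(F(x),F(x'))\leq C\epsilon_m\leq C\epsilon_{m+3}^{1/\theta}\leq C\,d(x,x')^{1/\theta}.
\]
So $F$ is $(1/\theta)$-H\"older, and likewise so is $F'$. By~\eqref{inv}, they are mutually inverse. Finally, $F$ is within $O(\epsilon_0)$ of $h$, and $\epsilon_0$ was arbitrarily small.\qed

\subsection{Proof of Corollary~\ref{corgroups}}

The boundary of a hyperbolic group, with a visual metric, is approximately self-similar~\cite[Section 3]{BK}. So is $\mu^n$. Indeed, a small ball lies in a block of boundedly many cubes of comparable size, and each pattern of retained cubes in such a block already occurs at a bounded level. Theorem~\ref{main} now gives the first statement. The second follows because, at density $0<d<1/2$, a random group is hyperbolic with Menger curve boundary with probability tending to $1$ as the length of the relators grows~\cite{DGP}.\qed

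\end{document}
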